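\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\term}{\textbf}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\PA{\mathsf{PA}}
\def\ZF{\mathsf{ZF}}
\def\ZFC{\mathsf{ZFC}}
\def\An{\mathsf{An}}
\def\LC{\mathsf{LC}}
\def\gen{\mathrm{gen}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Spec}{Spec}

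\begin{document}
\title{Natural theories satisfying strong versions of Tennenbaum's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Lutz and Walsh by showing that a natural c.e.\ theory, infinite-dimensional real projective geometry, is not definitionally equivalent to any theory with a computable model. The reason is that every nontrivial projectively invariant relation computes the coordinate field. This also gives a conservative extension of $\PA$ for which Tennenbaum's theorem holds under every choice of primitive notions. We answer a second question of Lutz and Walsh by showing that a basic theory of linear initial value problems has no computable models, although it interprets no arithmetic.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Tennenbaum, the standard model is the only computable model of $\PA$~\cite{Ten}. This statement refers to a particular choice of primitive notions, namely addition and multiplication, and the choice turns out to matter. Pakhomov found a theory which is \term{definitionally equivalent} to $\PA$ (informally, the same theory with different primitives) and which has a computable nonstandard model. He also found a theory definitionally equivalent to $\ZF$ with a computable model~\cite{Pak}. Maia then showed that, for any fixed $n$, the same can be done for $\PA$ together with all true $\Pi_n$ sentences~\cite{Maia}.

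In the other direction, Lutz and Walsh showed that a change of language does not always help~\cite{LW}.

\begin{theorem}[Lutz--Walsh]
\label{thm:LW}
Some consistent, c.e.\ theory is not definitionally equivalent to any theory with a computable model.
\end{theorem}

Their theory was designed for the purpose. It describes a successor function together with a path through a carefully chosen tree, and the proof depends on its being far too tame to interpret arithmetic. So the familiar theories without computable models seemed to owe that property to their language, while the theory which does not was artificial. Indeed, Lutz and Walsh remarked that Pakhomov's method appears to apply to every theory which interprets a substantial amount of arithmetic. Calling a theory \term{natural} if mathematicians outside of logic have studied it, perhaps implicitly, they posed the following problems~\cite[Questions 3 and 4]{LW}.

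\begin{question}[Lutz--Walsh]
\label{q:robust}
Can the theory in Theorem~\ref{thm:LW} be natural?
\end{question}

\begin{question}[Lutz--Walsh]
\label{q:tame}
Can a natural consistent theory lack computable models without interpreting any nontrivial fragment of arithmetic?
\end{question}

We answer both questions positively. Our answer to the first is \term{real projective geometry}. This theory consists of the usual axioms for the real numbers, with induction and completeness stated as schemes, and the usual axioms for an infinite-dimensional projective space over them. It is consistent and c.e., and it interprets second order arithmetic.

\begin{theorem}
\label{thm:real}
Every countable model of every theory definitionally equivalent to real projective geometry has PA degree. In particular, no such model is computable.
\end{theorem}

The conclusion is as strong as possible, since a PA degree computes a model of every consistent, c.e.\ theory. Theorem~\ref{thm:real} is an instance of a general fact. Given a theory $T$ with a definable infinite field, let $T^\PP$ be the conservative extension obtained by adding an infinite-dimensional projective space over that field.

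\begin{theorem}
\label{thm:transfer}
Every countable model of every theory definitionally equivalent to $T^\PP$ computes a copy of its coordinate field.
\end{theorem}

Applying this to the field of rational numbers in $\PA$, we recover Tennenbaum's theorem in a form which does not depend on the language.

\begin{theorem}
\label{thm:PA}
The theory $\PA^\PP$ is conservative over $\PA$ and has a computable standard model. No theory definitionally equivalent to $\PA^\PP$ has a computable model in which the numbers are nonstandard.
\end{theorem}

In fact, every obstruction to computing a model can be made independent of the language. Write $\Spec(T)$ for the set of oracles which compute a model of $T$. Write $\Spec^*(T)$ for the set of oracles which compute a model of some theory definitionally equivalent to $T$, a set which Maia considered for the Lutz--Walsh theories~\cite{Maia}. We state the result for graphs, into which other structures can be coded in the usual way~\cite{HKSS}.

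\begin{theorem}
\label{thm:spectra}
For every theory $T$ of graphs with no finite models there is a theory $T^+$, which is c.e.\ if $T$ is, such that $\Spec^*(T^+) = \Spec(T^+) = \Spec(T)$.
\end{theorem}

The proof of Theorem~\ref{thm:transfer} uses symmetry in place of tameness. Whatever primitives we choose, they are invariant under the linear group. This group has just one orbit of independent $k$-tuples of points, so a relation can say something about distinct points only by reacting to linear dependence. Thus some primitive gives us a test which accepts certain dependent tuples and no independent ones. We know very little about which tuples it accepts, since its definition may involve all of arithmetic. However, there are two effective ways to shorten a test, and a test which cannot be shortened must accept a minimal dependent tuple. The linear group has just one orbit of those as well. This is enough to enumerate the collinear triples, and then von Staudt's constructions compute the field.

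Our answer to Question~\ref{q:tame} comes from calculus. The theory $\LC$ concerns functions of three variables under addition, differentiation and integration. Its main axiom says that linear initial value problems have unique solutions.

\begin{theorem}
\label{thm:LC}
Every countable model of $\LC$ has PA degree, and every model of $\LC$ is stable. In particular, $\LC$ has no computable models and does not interpret Robinson's $\mathsf{R}$, or even an infinite linear order.
\end{theorem}

Naturalness is of course a matter of judgment. We will list the axioms in full, and none of them refers to computation.

Theorem~\ref{thm:transfer} is related to work of Bogomolov and Rovinsky~\cite{BR} and of Kaplan and Simon~\cite{KS} on the maximality of collineation groups among closed permutation groups. Their results show that the automorphisms of a nontrivial invariant relation preserve collinearity. This says nothing about how hard it is to compute collinearity from the relation, and Pakhomov's theorem shows that the difference can be essential. The final step of our proof, from collinearity to the field, is classical, and its effective content was worked out by Kogabaev~\cite{Kog}. Theorem~\ref{thm:spectra} uses the coding of graphs into fields due to Miller, Poonen, Schoutens and Shlapentokh~\cite{MPSS}. The proof of Theorem~\ref{thm:LC} combines two known ideas: theories of modules are stable but can encode undecidable problems~\cite{Prest}, and walks in an orthant can simulate counter machines~\cite{Gam}.

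\section{Preliminaries on definitional equivalence and projective spaces}

\subsection{Definitional equivalence and degrees}

Two theories in disjoint languages are definitionally equivalent if they have a common extension by definitions. We need only one consequence of this: each model of either theory has the same underlying set and the same definable relations as some model of the other. Here and below, ``definable'' means definable without parameters. When convenient, we replace functions and constants by their graphs.

A \term{copy} of a countably infinite structure is an isomorphic structure with domain $\N$. When we say that a structure computes something, we mean that the atomic diagram of each of its copies does. For $i = 0, 1$, let $A_i$ be the set of $e$ such that the $e$-th program halts on input $e$ with output $i$. An oracle has \term{PA degree} if it computes a set which contains $A_1$ and is disjoint from $A_0$. These are exactly the oracles which compute a completion of $\PA$, and none of them is computable~\cite{DH}.

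\subsection{Projective spaces}

Let $V$ be an infinite-dimensional vector space over a field $K$. The \term{points} of the projective space $P(V)$ are the one-dimensional subspaces $[v]$ of $V$. Given a tuple $\bar{x}$ of points, we write $\langle \bar{x} \rangle$ for the subspace that they span, and call its dimension the \term{rank} of $\bar{x}$. We use the following terminology.
\begin{itemize}
    \item A $k$-tuple is \term{independent} if it has rank $k$, and \term{dependent} otherwise. Two distinct points are always independent. Three points are \term{collinear} if they are dependent.
    \item A $k$-tuple of rank $k - 1$ satisfies a linear relation which, once representatives are chosen, is unique up to a scalar. The tuple is a \term{circuit} if every coefficient of this relation is nonzero.
    \item A tuple $\bar{g}$ is \term{generic over} $\bar{x}$ if it is independent and $\langle \bar{g} \rangle \cap \langle \bar{x} \rangle = 0$.
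\end{itemize}

\begin{lemma}
\label{lemma:orbits}
The group $\GL(V)$ acts transitively on the independent $k$-tuples and on the circuits of length $k$. If $\bar{g}$ and $\bar{h}$ have the same length and are generic over $\bar{x}$, then some element of $\GL(V)$ fixes $\bar{x}$ and sends $\bar{g}$ to $\bar{h}$.
\end{lemma}

\begin{proof}
Every isomorphism between finite-dimensional subspaces of $V$ extends to an element of $\GL(V)$. This gives the claims about independent and generic tuples. For circuits, note that after rescaling representatives, any circuit has the form $[v_1], \ldots, [v_{k-1}], [v_1 + \cdots + v_{k-1}]$ with $v_1, \ldots, v_{k-1}$ linearly independent.
\end{proof}

A \term{frame} is a triple $(o, u, w)$ of distinct collinear points. It can be written as $o = [v_0]$, $u = [v_0 + v_1]$, $w = [v_1]$, where $(v_0, v_1)$ is unique up to a common scalar. Each point $x \neq w$ on its line is $[v_0 + a v_1]$ for a unique $a \in K$, called the \term{cross ratio} of $o, u, w, x$. Cross ratios are preserved by $\GL(V)$ and by perspectivities (central projections from one line to another).

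\section{The geometric theories}
\label{sec:theories}

Let $T$ be a theory, and fix formulas which define an infinite field $K$ in each of its models. We now describe $T^\PP$.

\medskip\noindent\textbf{The language.} We add three symbols to the language of $T$: a unary predicate for the points, a relation $\Col(x, y, z)$ for collinearity, and a relation $\CR(o, u, w, x, a)$ saying that the cross ratio of $o, u, w, x$ is $a$. There is only one sort, so a change of language is free to mix points with other elements.

\medskip\noindent\textbf{The theory.} The axioms of $T^\PP$ say the following.
\begin{enumerate}
    \item The elements which are not points form a model of $T$, and the relations of $T$ hold only of these elements.
    \item $\Col$ is the collinearity relation of an infinite-dimensional projective space on the points. That is, two distinct points lie on exactly one line, every line has at least three points, a line which meets two sides of a triangle away from their common vertex also meets the third side, and for each $n$ there are $n$ independent points.
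    \item $\CR(o, u, w, x, a)$ holds only when $(o, u, w)$ is a frame, $x \neq w$ is on its line and $a \in K$. For each frame, it defines an isomorphism onto $K$ from the line without $w$, equipped with von Staudt's addition and multiplication. It is preserved by perspectivities.
\end{enumerate}

\medskip\noindent\textbf{Models of \boldmath$T^\PP$.} By the Veblen--Young theorem, a projective space of dimension at least three is the space of one-dimensional subspaces of a vector space over a division ring (see~\cite{VY}, or~\cite{Baer} for infinite dimension). By (3), this division ring can be identified with $K$ so that $\CR$ gives the true cross ratio for one frame. Any two frames are related by a sequence of perspectivities, so $\CR$ gives the true cross ratio for all frames.

Thus the models of $T^\PP$ are exactly the structures $M \cup P(V)$, where $M$ is a model of $T$ and $V$ is an infinite-dimensional vector space over the field $K$ of $M$. In particular, $T^\PP$ is conservative over $T$. It is c.e.\ if $T$ is. The group $\GL(V)$ acts on $M \cup P(V)$ by automorphisms which fix $M$ pointwise.

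\medskip\noindent\textbf{Real projective geometry.} Let $\An$ be the theory, in the language of ordered rings with a unary predicate $N$ for the natural numbers, whose axioms are:
\begin{enumerate}
    \item The axioms for ordered fields.
    \item $N$ contains $0$ and is closed under $x \mapsto x + 1$.
    \item Every set defined by a formula with parameters which contains $0$ and is closed under $x \mapsto x + 1$ contains $N$.
    \item Every nonempty bounded set defined by a formula with parameters has a least upper bound.
\end{enumerate}
Real projective geometry is the theory $\An^\PP$. One could also allow formulas about points in (3) and (4). Since our results apply to every model of $\An^\PP$, this would make no difference. A version which has no numbers at all is discussed in section~\ref{sec:synthetic}.

\section{Proof of the main theorem}

We will deduce Theorem~\ref{thm:transfer} from a statement about a single relation. Let $K$ be a countably infinite field, let $V$ be a vector space over $K$ of dimension $\aleph_0$ and let $P = P(V)$. Let $D$ be a countable set disjoint from $P$, possibly empty, and let $\Omega = P \cup D$. We extend each permutation of $P$ to $\Omega$ by the identity on $D$.

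\begin{definition}
A relation on $\Omega$ is \term{invariant} if it is preserved by $\GL(V)$. It is \term{trivial} if it is preserved by every permutation of $P$.
\end{definition}

\begin{theorem}
\label{thm:relation}
If $R$ is invariant and not trivial, then $(\Omega, R)$ computes a copy of $K$.
\end{theorem}

For the rest of this section, fix a copy of $(\Omega, R)$ and use it to identify $\Omega$ with $\N$. The words ``decidable,'' ``computable'' and ``c.e.''\ will always be relative to this copy. Our algorithms may have finitely many elements of $\Omega$ built into them. For a tuple $\bar{x}$ in $\Omega$, we write $\langle \bar{x} \rangle$ for the span of those entries which are points, and define ``generic over $\bar{x}$'' accordingly.

\subsection{Proof strategy}

We will recover the points, then the lines and then the field. The first two steps are linked by the following notion.

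\begin{definition}
A \term{test} is a nonempty, invariant, c.e.\ relation $S \subseteq P^k$, every member of which is a dependent tuple of distinct points.
\end{definition}

By considering a nontrivial decidable relation of least arity, we will show that $P$ is c.e.\ and that a test exists. By considering a test of least arity, we will show that collinearity is c.e. Both arguments need an effective way to replace a variable by a generic point, so we begin with that.

\subsection{Generic points}

Given an invariant relation $S \subseteq \Omega^{k + l}$, define
\[
    S^\gen = \{\bar{x} \in \Omega^k \mid (\bar{x}, \bar{g}) \in S \text{ for some $l$-tuple $\bar{g}$ of points generic over } \bar{x}\}.
\]
By Lemma~\ref{lemma:orbits}, ``some'' can be replaced by ``every.'' Clearly $S^\gen$ is invariant. We have no way to recognize generic tuples, but we can take a majority vote, as in the usual proof that types in stable theories are definable.

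\begin{lemma}
\label{lemma:generic}
If $S$ is invariant and c.e., then $S^\gen$ is c.e. If $S$ is invariant and decidable, then $S^\gen$ is decidable.
\end{lemma}

\begin{proof}
Fix $l$-tuples of points $\bar{g}_0, \ldots, \bar{g}_{2k}$ whose concatenation is independent. If $\bar{g}_j$ is not generic over $\bar{x}$, then $\langle \bar{x} \rangle$ contains a nonzero vector of $\langle \bar{g}_j \rangle$. Nonzero vectors taken from different spaces $\langle \bar{g}_j \rangle$ are linearly independent, and $\langle \bar{x} \rangle$ has dimension at most $k$. So at most $k$ of the $2k + 1$ tuples fail to be generic over $\bar{x}$. It follows that $\bar{x} \in S^\gen$ if and only if $(\bar{x}, \bar{g}_j) \in S$ for at least $k + 1$ values of $j$.
\end{proof}

\subsection{Finding the points}

\begin{proposition}
\label{prop:points}
The set $P$ is c.e., and there is a test.
\end{proposition}

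\begin{proof}
We may assume that $R$ has the least arity, say $n$, among the decidable, invariant, nontrivial relations. Consider the following operations on $R$: substituting an element of $D$ for a variable, identifying two variables, and substituting a generic point for a variable. Each gives a decidable invariant relation of smaller arity (for the last, use Lemma~\ref{lemma:generic}). Hence each gives a trivial relation.

Since $R$ is not trivial, there are a tuple $\bar{a}$ and a permutation $\pi$ of $P$ such that exactly one of $\bar{a}$ and $\pi\bar{a}$ is in $R$. The tuple $\bar{a}$ has no entry in $D$ and no repeated entry, since otherwise one of the first two operations would give a nontrivial relation. Also, $R$ is constant on the independent tuples of points. After replacing $R$ by its complement if necessary, we may therefore assume that $R$ fails for all independent tuples and holds for some tuple of distinct points. Such a tuple is dependent, so $n \geq 3$.

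Let $R'(x_2, \ldots, x_n)$ be the result of substituting a generic point for $x_1$. This relation is trivial and fails for independent tuples, so it fails for all tuples of distinct points. Define
\[
    S = \{\bar{x} \in \Omega^n \mid x_1, \ldots, x_n \text{ are distinct, } R(\bar{x}) \text{ holds and } R'(x_2, \ldots, x_n) \text{ fails}\}.
\]
Then $S$ is decidable and invariant, and it agrees with $R$ on tuples of distinct points.

We claim that if $\bar{x} \in S$ and $x_1 \in P$, then every entry of $\bar{x}$ is in $P$. Suppose instead that $x_i \in D$, and let $g$ be a point generic over $\bar{x}$. The transposition of $x_1$ and $g$ fixes $x_2, \ldots, x_n$. Substituting $x_i$ for the $i$-th variable of $R$ gives a trivial relation, so
\[
    R(x_1, x_2, \ldots, x_n) \iff R(g, x_2, \ldots, x_n) \iff R'(x_2, \ldots, x_n).
\]
This contradicts $\bar{x} \in S$ and proves the claim.

Now fix a point $p$. Since $S$ contains a tuple of points and $\GL(V)$ is transitive on pairs of distinct points, the claim gives
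\[
    P \setminus \{p\} = \{y \in \Omega \mid \exists \bar{z}\, S(p, y, \bar{z})\}.
\]
Thus $P$ is c.e., and $S \cap P^n$ is a test.
\end{proof}

\subsection{Finding the lines}

Fix a test $S$ of least arity, say $k$. Note that $k \geq 3$.

\begin{lemma}
\label{lemma:circuits}
A $k$-tuple of points of rank $k - 1$ is in $S$ if and only if it is a circuit.
\end{lemma}

\begin{proof}
First, $S$ contains some tuple of rank $k - 1$. Otherwise, all of its members have rank at most $k - 2$, so they remain dependent when the last entry is deleted. Then $\exists x_k\, S(x_1, \ldots, x_k)$ is a test of arity $k - 1$, which is impossible.

Second, every $\bar{a} \in S$ of rank $k - 1$ is a circuit. If not, some coefficient in the linear relation satisfied by $\bar{a}$ is zero. After permuting the variables of $S$, we may assume that it is the last one. Then $a_k$ is generic over $a_1, \ldots, a_{k-1}$, so the relation $S^\gen \subseteq P^{k-1}$ is nonempty. It is invariant, and it is c.e.\ by Lemma~\ref{lemma:generic}. Its members consist of distinct points. They are also dependent, because adding a generic point to an independent tuple gives an independent tuple, which cannot be in $S$. So $S^\gen$ is a test of arity $k - 1$, which is again impossible.

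Thus $S$ contains a circuit. By Lemma~\ref{lemma:orbits}, it contains every circuit of length $k$.
\end{proof}

If $k = 3$, then $S$ is already the set of collinear triples of distinct points. In general, we can detect a collinear triple by using two circuits which have all but one entry in common.

\begin{proposition}
\label{prop:lines}
The set of collinear triples of distinct points is c.e.
\end{proposition}

\begin{proof}
For a tuple $\bar{g}$ of length $k - 3$, let $C(x, y, z, \bar{g})$ say that $x, y, z$ are distinct points and
\[
    \exists u\, \big(S(x, y, u, \bar{g}) \land S(x, z, u, \bar{g})\big).
\]
This relation is invariant and c.e., so $C^\gen(x, y, z)$ is c.e. It is enough to show that if $x, y, z$ are distinct points and $\bar{g} = ([w_1], \ldots, [w_{k-3}])$ is generic over them, then $C(x, y, z, \bar{g})$ holds exactly when $x, y, z$ are collinear.

Suppose that they are collinear. Since $K$ is infinite, there is a fourth point $[v]$ on their line. Let $u = [v + w_1 + \cdots + w_{k-3}]$. The vector $v$ is a combination of representatives of $x$ and $y$ with both coefficients nonzero, and likewise for $x$ and $z$. So $(x, y, u, \bar{g})$ and $(x, z, u, \bar{g})$ are circuits. By Lemma~\ref{lemma:circuits}, both are in $S$.

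Now suppose that $x, y, z$ are not collinear, so that $(x, y, z, \bar{g})$ is independent. Assume for contradiction that some $u$ witnesses $C(x, y, z, \bar{g})$. The tuple $(x, y, u, \bar{g})$ is dependent and contains $k - 1$ independent points, so it has rank $k - 1$. By Lemma~\ref{lemma:circuits}, it is a circuit. Thus a representative of $u$ is a combination of representatives of $x, y, \bar{g}$ in which the coefficient of $y$ is nonzero. On the other hand, $(x, z, u, \bar{g})$ is dependent and $(x, z, \bar{g})$ is independent, so $u$ lies in $\langle x, z, \bar{g} \rangle$. Together, these contradict the independence of $(x, y, z, \bar{g})$.
\end{proof}

\subsection{Finding the field}

For distinct points $x, y$, write $x \vee y$ for the line through them. By Proposition~\ref{prop:lines}, we can enumerate $x \vee y$ uniformly in $x$ and $y$. So if two distinct lines lie in a plane and each is given by two of its points, then we can compute their intersection by waiting for a point to appear on both.

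\begin{proof}[Proof of Theorem~\ref{thm:relation}]
Fix linearly independent vectors $e_1, e_2, e_3$. For $a, b \in K$, write $(a, b)$ for the point $[a e_1 + b e_2 + e_3]$ and $d(b)$ for the point $[b e_1 - e_2]$. Let
\[
    \ell_1 = (0, 0) \vee [e_1], \qquad \ell_2 = (0, 0) \vee [e_2], \qquad \ell_\infty = [e_1] \vee [e_2].
\]
We represent $a \in K$ by the point $(a, 0)$. The set of representatives is $\ell_1 \setminus \{[e_1]\}$, which is infinite and c.e. Given $(a, 0)$ and $(b, 0)$, we compute in turn
\begin{align*}
    d(b) &= \big((0, 1) \vee (b, 0)\big) \cap \ell_\infty,\\
    (a, 1) &= \big((a, 0) \vee [e_2]\big) \cap \big((0, 1) \vee [e_1]\big),\\
    (0, a) &= \big((a, 0) \vee d(1)\big) \cap \ell_2,\\
    (a + b, 0) &= \big((a, 1) \vee d(b)\big) \cap \ell_1,\\
    (ab, 0) &= \big((0, a) \vee d(b)\big) \cap \ell_1.
\end{align*}
For all $a$ and $b$, each join is of two distinct points and each intersection is of two distinct lines in the plane spanned by $e_1, e_2, e_3$. Only the points $[e_1]$, $[e_2]$, $(0, 0)$, $(0, 1)$ and $d(1)$ need to be built into the algorithm. So addition and multiplication of representatives are computable. Pulling them back along a computable enumeration of the representatives without repetitions gives a computable copy of $K$.
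\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $M'$ be a countable model of a theory definitionally equivalent to $T^\PP$. It has the same underlying set and the same definable relations as a model $M \cup P(V)$ of $T^\PP$. Take $D = M$. Since $\GL(V)$ acts by automorphisms, every basic relation of $M'$ is invariant. If all of them were trivial, then every permutation of $P(V)$ would be an automorphism of $M'$ and would therefore preserve collinearity, which is false. So some basic relation of $M'$ is invariant and not trivial, and Theorem~\ref{thm:relation} applies.
\end{proof}

Note that the proof uses only one relation of $M'$. So it does not matter whether the language of $M'$ is finite, or whether its relations are computed uniformly.

\section{Consequences of the main theorem}

\subsection{Analysis and arithmetic}

Theorem~\ref{thm:transfer} recovers only the field operations, and not the order or the set of natural numbers. So we need to know that the field alone is hard to compute. The following is a version of the usual proof of Tennenbaum's theorem.

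\begin{lemma}
\label{lemma:cut}
Let $K$ be either the underlying field of a countable model of $\An$, or the field of rationals of a countable nonstandard model of $\PA$. Then $K$ has PA degree.
\end{lemma}

\begin{proof}
In both cases, $K$ is an ordered field containing a model $N$ of $\PA$ as an ordered subsemiring. For $\An$, this follows from the induction scheme, which shows that $N$ is closed under sums, products and nonnegative differences, and that its nonzero elements are at least $1$.

In both cases, every nonnegative element of $K$ is a sum of four squares. In the first case, it is a square by the completeness scheme. In the second, this follows from Lagrange's theorem, which is provable in $\PA$. So a copy of the field $K$ computes its order: given $a \neq 0$, search for a way to write either $a$ or $-a$ as a sum of four squares.

For $i \in N$, let $\chi(i) = 1$ if $N$ satisfies ``the $i$-th program halts on input $i$ with output $1$,'' and let $\chi(i) = 0$ otherwise. Then $\chi$ is definable in $N$. It takes the value $1$ on $A_1$ and the value $0$ on $A_0$. Working in $N$, define the fractions $r_n = \sum_{i < n} \chi(i) 4^{-i}$. They are nondecreasing, and $\PA$ proves that for $m > n$,
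\[
    \chi(n) 4^{-n} \leq r_m - r_n \leq \big(\chi(n) + \tfrac{1}{3}\big) 4^{-n}.
\]
In the first case, let $r$ be the least upper bound of $\{r_m \mid m \in N\}$. In the second, let $r = r_c$ for some nonstandard $c$. For every standard $n$, the inequalities above hold with $r$ in place of $r_m$. Hence
\[
    \chi(n) = 1 \iff r > r_n + \tfrac{1}{2} 4^{-n}.
\]
The number on the right is a standard rational which can be computed from $\chi(0), \ldots, \chi(n - 1)$. So, with $r$ built in, a copy of $K$ computes the restriction of $\chi$ to the standard numbers, which separates $A_1$ from $A_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:real} and~\ref{thm:PA}]
The claims about definitionally equivalent theories follow from Theorem~\ref{thm:transfer} and Lemma~\ref{lemma:cut}. Conservativity was noted in section~\ref{sec:theories}. The standard model of $\PA^\PP$ is $\N \cup P(V)$, where $V$ is the space of finitely supported sequences of rationals. It is computable, because equality of points, collinearity and cross ratios can all be decided by linear algebra.
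\end{proof}

The proof of Theorem~\ref{thm:real} applies to any theory whose distinguished field can be definably expanded to a model of $\An$. For example, it applies to $\ZFC^\PP$, formed over the real numbers.

\subsection{Geometry without numbers}
\label{sec:synthetic}

Classical treatments of real projective geometry, such as that of Veblen and Young~\cite{VY}, do not take numbers as given. They speak instead of harmonic sequences: the \term{harmonic sequence} of a frame consists of the points whose cross ratio with it is a natural number. This suggests a theory whose only objects are points, with primitives for collinearity and for membership in the harmonic sequence of a frame. Its axioms say that the points form an infinite-dimensional projective space, that perspectivities preserve harmonic sequences, and that each frame makes its line (minus the third point) into a model of $\An$. Here $N$ is the harmonic sequence, and the order is defined by taking the squares to be the nonnegative elements.

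As in section~\ref{sec:theories}, every model has the form $P(V)$ over a model of $\An$, and $\GL(V)$ acts by automorphisms. Applying Theorem~\ref{thm:relation} with $D = \varnothing$, together with Lemma~\ref{lemma:cut}, gives the following.

\begin{corollary}
Let $M$ be a model of this theory with domain $\N$. Every definable relation of $M$ either is definable from equality alone or has PA degree.
\end{corollary}

So here it is impossible to make even one nontrivial notion computable.

\subsection{Spectra}

We use the following theorem of Miller, Poonen, Schoutens and Shlapentokh~\cite{MPSS}. There are polynomials $p(u, v)$ and $q(t, x, y)$ over $\Q$ such that for every graph $G$ on $\N$, there is a $G$-computable field $F(G)$ of characteristic zero with these properties.
\begin{enumerate}
    \item The zeros of $p$ in $F(G)$ can be listed without repetition as $(u_i, v_i)$ for $i \in \N$.
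    \item For $i \neq j$, the equation $q(u_i u_j, x, y) = 0$ is solvable in $F(G)$ if and only if $i$ and $j$ are adjacent.
    \item For $i \neq j$, the equation $q(u_i + u_j, x, y) = 0$ is solvable in $F(G)$ if and only if $i$ and $j$ are not adjacent.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
Let $U$ be the theory of fields of characteristic zero with the following two properties. First, for any distinct zeros $(u, v)$ and $(u', v')$ of $p$, exactly one of the equations $q(uu', x, y) = 0$ and $q(u + u', x, y) = 0$ is solvable. Second, the graph on the zeros of $p$, in which adjacency means that the first equation is solvable, is a model of $T$. Let $T^+ = U^\PP$. This theory is c.e.\ if $T$ is.

Suppose that $X \in \Spec^*(T^+)$. By Theorem~\ref{thm:transfer}, $X$ computes a model of $U$. It can then list the zeros of $p$ and decide adjacency by searching for a solution to either equation. So $X \in \Spec(T)$.

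Conversely, suppose that $X$ computes a model $G$ of $T$. Then it computes $F(G)$, which is a model of $U$. As in the proof of Theorem~\ref{thm:PA}, it also computes the projective space of finitely supported sequences over $F(G)$. So $X \in \Spec(T^+) \subseteq \Spec^*(T^+)$.
\end{proof}

\section{A natural theory without arithmetic}

We now describe the theory $\LC$ and prove Theorem~\ref{thm:LC}. Its objects should be thought of as functions of three variables $x, y, t$.

\medskip\noindent\textbf{The language.} There are symbols $+$, $-$, $0$ and $1$. For each $v \in \{x, y, t\}$, there are unary function symbols $D_v$, for differentiation with respect to $v$, and $J_v$, for integration from $0$ to $v$. We write $E_v f$ for $f - J_v D_v f$, which is the result of setting $v = 0$ in $f$.

\medskip\noindent\textbf{The theory.} The axioms of $\LC$ say the following.
\begin{enumerate}
    \item The functions form an abelian group and the six operators are additive. Operators belonging to different variables commute.
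    \item $1 \neq 0$, and for each variable $v$ we have $D_v 1 = 0$ and $D_v J_v f = f$.
    \item Let $B$ be an $n \times n$ matrix whose entries are noncommutative integer polynomials in $D_x, J_x, D_y, J_y$. For every $n$-tuple $\bar{g}$, there is a unique $n$-tuple $\bar{f}$ such that
    \[
        \bar{f} = \bar{g} + J_t B \bar{f}.
    \]
\end{enumerate}
The equation in (3) is the integral form of the initial value problem
\[
    D_t \bar{f} = B\bar{f} + D_t \bar{g}, \qquad E_t \bar{f} = E_t \bar{g}.
\]

\medskip\noindent\textbf{Models of \boldmath$\LC$.} The formal power series $\Q[[x, y, t]]$ form a model. Indeed, $J_t B$ raises the order of vanishing in $t$, so the equation in (3) has the unique solution $\sum_k (J_t B)^k \bar{g}$.

The same structure has a second familiar description. If we send $x^a y^b t^c/(a!\,b!\,c!)$ to $x^a y^b t^c$, then $J_v$ becomes multiplication by $v$ and $D_v$ becomes the divided difference $(f - f|_{v = 0})/v$. The equations in (3) become the linear functional equations which are used to count walks in the quarter plane, as in~\cite{BM}. So $\LC$ is also the basic theory of those equations.

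\begin{proof}[Proof of Theorem~\ref{thm:LC}]
Every model of $\LC$ is a module over the free ring on six generators, with one named element. Every module is stable~\cite[Chapter 3]{Prest}, and so is every structure interpretable in a stable structure. No formula linearly orders an infinite set in a stable structure, whereas $\leq$ linearly orders the numerals in any model of $\mathsf{R}$. This proves the claims about stability and interpretations. It remains to show that each countable model has PA degree.

\medskip\noindent\textit{The machine.} A two-counter machine has finitely many states and two counters, which we call $x$ and $y$. In each state other than a halting state, it executes an instruction of one of the following forms, where $v$ is one of the counters.
\begin{itemize}
    \item Add one to $v$ and go to state $j$.
    \item If $v$ is zero, go to state $j$. Otherwise, subtract one from $v$ and go to state $j'$.
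\end{itemize}
By Minsky's theorem~\cite[Chapter 14]{Min}, there is such a machine which, when started with counters $(2^e, 0)$, halts in an accepting state if $e \in A_1$ and in a different, rejecting state if $e \in A_0$. Number its states $1, \ldots, n$, with $1$ the initial state.

Define an $n \times n$ matrix $B$ one column at a time, starting from the zero matrix. If state $i$ has an instruction of the first form, add $J_v$ to the entry in row $j$ of column $i$. If it has an instruction of the second form, add $E_v$ in row $j$ and $D_v$ in row $j'$. The columns of the halting states remain zero.

\medskip\noindent\textit{The simulation.} Work in any model of $\LC$, and let $m_{a, b} = J_x^a J_y^b 1$. By axioms (1) and (2), we have $J_x m_{a, b} = m_{a + 1, b}$ and
\[
    D_x m_{0, b} = 0, \qquad D_x m_{a + 1, b} = m_{a, b}, \qquad E_x m_{0, b} = m_{0, b}, \qquad E_x m_{a + 1, b} = 0.
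\]
The corresponding identities hold for $y$. Represent the configuration with state $i$ and counters $(a, b)$ by the $n$-tuple which has $m_{a, b}$ in position $i$ and zeros elsewhere. Then $B$ sends each non-halting configuration to the next one, and each halting configuration to zero.

Let $\bar{g}_e$ represent the initial configuration with counters $(2^e, 0)$, and let $\bar{f}_e$ be the unique solution of $\bar{f} = \bar{g}_e + J_t B \bar{f}$. Suppose that the machine halts after $s$ steps on this input. Then $B^{s+1} \bar{g}_e = 0$. Since $B$ commutes with $J_t$, the finite sum $\sum_{k \leq s} J_t^k B^k \bar{g}_e$ is a solution. By uniqueness,
\[
    \bar{f}_e = \sum_{k \leq s} J_t^k B^k \bar{g}_e.
\]
If $e \in A_0$, the accepting state is never visited, so the corresponding entry of $\bar{f}_e$ is zero. If $e \in A_1$, that entry is $J_t^s m_{a, b}$ for some $a, b$. This is nonzero, because $1 \neq 0$ and each $J_v$ has a left inverse.

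\medskip\noindent\textit{The algorithm.} Given a copy of a countable model and a number $e$, compute $\bar{g}_e$ and search for a tuple $\bar{f}$ with $\bar{f} = \bar{g}_e + J_t B \bar{f}$. By axiom (3), the search succeeds whether or not the machine halts. Output $1$ if the entry of $\bar{f}$ at the accepting state is nonzero, and $0$ otherwise. This computes a set which contains $A_1$ and is disjoint from $A_0$.
\end{proof}

The proof uses just one instance of axiom (3), so Theorem~\ref{thm:LC} also holds for a finitely axiomatized subtheory of $\LC$.

Lutz and Walsh also asked for a natural countable structure with no computable copy~\cite[Question 5]{LW}. Theorem~\ref{thm:LC} supplies a candidate. Let $\mathcal{W}$ be the smallest subgroup of $\Q[[x, y, t]]$ which contains $1$ and is closed under multiplication by the variables, divided differences, and solving the equations in (3). Informally, it is the space of generating functions produced by the linear equations for walks in the quarter plane. It is a countable model of $\LC$, so we have the following.

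\begin{corollary}
The group $\mathcal{W}$, with its six operators, has no computable copy.
\end{corollary}

\begin{remark}
Another candidate is already implicit in the literature. Herrmann showed that the free modular lattice on four generators has unsolvable word problem~\cite{Her}. Since it is finitely generated, it has no computable copy.
\end{remark}

\section{Questions}

\subsection{Combining the two properties}

We answered Questions~\ref{q:robust} and~\ref{q:tame} with different theories. Real projective geometry interprets arithmetic, and our proof of Theorem~\ref{thm:LC} depends on the language of $\LC$.

\begin{question}
Is there a natural consistent, c.e.\ theory which does not interpret $\mathsf{R}$ and is not definitionally equivalent to any theory with a computable model?
\end{question}

By Theorem~\ref{thm:transfer}, a good place to look is among tame theories of fields with extra structure in which the field itself never has a computable copy.

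\subsection{Other geometries}

The proof of Lemma~\ref{lemma:circuits} relies on there being just one orbit of circuits of each length. This fails in affine spaces and vector spaces, where a circuit carries a list of coefficients. It also fails for the geometry which remains once we name two points of a projective space and quotient out the line through them, if we keep the original points as our objects.

\begin{question}
Does Theorem~\ref{thm:transfer} hold for infinite-dimensional affine spaces or vector spaces? Does it hold for projective spaces with finitely many named points?
\end{question}

\end{document}
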